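\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3.0cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\up}[1]{{}^*\!#1}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Separatrices and a local alternative in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

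\begin{abstract}
We extend to arbitrary codimension the prolongation of separatrices of Cano, Cerveau and Mattei. For a germ of foliation of rank $r$ on $(\C^n,0)$ exactly one of the following holds: there is a formal one-parameter family of tangent curves through the origin that moves across the leaves, or all the tangent curves lie in finitely many formal invariant germs of dimension $r$. Such a germ converges as soon as it contains a convergent tangent curve. This gives separatrices for non dicritical foliations of higher codimension. It also shows that a foliation by curves has either finitely many or uncountably many formal separatrices. The proof uses no reduction of singularities. We continue the solutions along a tree of discs and control their limits by means of valued differential fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we carry over to any codimension the principle that underlies the local versions of Brunella's alternative in \cite{CRS,CR}: a curve tangent to a foliation extends to an invariant germ having the dimension of the leaves, unless the foliation is dicritical.

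Thom asked whether a germ of codimension one foliation always has an invariant hypersurface. This is true in dimension two \cite{CS} and false in dimension three \cite{Jou}. For non dicritical foliations it was proved by Cano and Cerveau \cite{CC} in dimension three and by Cano and Mattei \cite{CM} in higher dimension. One starts with a Camacho-Sad curve in a plane section, lifts it to a reduction of singularities, and prolongs along the exceptional divisor the invariant surface that contains it. In the language of Cano and Ravara-Vago \cite{CR}, the curve determines a {\em partial separatrix}. Either this produces a closed invariant surface, or it reaches a compact dicritical component, where we find a family of leaves containing curves through the origin. The papers \cite{CRS,CR} ask whether all the leaves contain such curves when there is no invariant surface, and prove it for some classes of foliations. The same prolongation appears in the study of nodal components \cite{CMR} and in the birational geometry of foliated threefolds \cite{Spi}; see also \cite{Cor} for the formal tangent curves at simple points.

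These arguments depend on the reduction of singularities in dimension three \cite{CC,Can} and on the list of simple singularities of codimension one. For vector fields there are reductions of singularities in dimension three \cite{MP} and for absolutely isolated singularities \cite{CCS}. For general rank and codimension we know of no analogue of the prolongation theorem.

Let us fix the terminology. A formal or holomorphic foliation $\F$ of rank $r$ and codimension $q=n-r$ on $(\C^n,0)$ is given by a decomposable and involutive $r$-vector field $\bv$, whose coefficients have no common factor. Its singular locus is $\Sing\F=(\bv=0)$. A vector $X$ is {\em tangent} to $\F$ if $X\wedge\bv=0$. A {\em tangent curve} is a nonzero $\gamma\in(\tau\C[[\tau]])^n$ such that
$$
\bv(\gamma)\ne0,\qquad \gamma'\wedge\bv(\gamma)=0 .
$$
A {\em separatrix} is an irreducible germ of dimension $r$, formal or analytic, that is invariant by the tangent vector fields and is not contained in $\Sing\F$.

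\begin{definition}\label{def:dic}
We say that $\F$ is {\em dicritical} if there is a formal map $\phi(\tau,s)\in\C[[\tau,s]]^n$ with
$$
\phi(0,s)=0,\qquad \partial_\tau\phi\wedge\bv(\phi)=0,\qquad \partial_s\phi\wedge\bv(\phi)\ne0 .
$$
\end{definition}

Thus $\phi$ is a family of tangent curves through the origin that moves across the leaves. This is the formal counterpart of the definition in \cite{CRS}. In codimension one, a foliation that is non dicritical in the usual sense is non dicritical in ours (Remark \ref{rk:codimone}). Our main result is the following.

\begin{theorem}\label{teo:main}
Let $\F$ be a formal or holomorphic foliation on $(\C^n,0)$, of any rank and codimension. The following properties are equivalent:
\begin{enumerate}
\item[a)] $\F$ is non dicritical.
\item[b)] $\F$ has finitely many formal separatrices, and each tangent curve lies in one of them.
\item[c)] The tangent curves lie in a countable union of formal separatrices.
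\end{enumerate}
If $\F$ is holomorphic, a formal separatrix that contains a convergent tangent curve is convergent.
\end{theorem}

For holomorphic foliations we obtain a local alternative valid in every codimension:
\begin{quote}\em
Either every convergent tangent curve lies in an analytic separatrix, or there is a formal family of tangent curves through the origin that moves across the leaves.
\end{quote}
The family is only asserted to be formal, and we do not address the question of \cite{CRS,CR} of whether every leaf contains a curve. Note that tangent curves need not exist, by the examples of G\'omez-Mont and Luengo \cite{GL}. Theorem \ref{teo:main} says that in the non dicritical case their absence is the only obstruction to a positive answer to Thom's question. Here are two situations where they exist.

\begin{corollary}\label{cor:existence}
A non dicritical holomorphic foliation $\F$ has an analytic separatrix in each of the following cases:
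\begin{enumerate}
\item[i)] $\F$ has codimension one.
\item[ii)] There is an irreducible component $Z$ of $\Sing\F$ such that, outside a proper analytic subset of $Z$, the foliation is locally the product of $\C^{r-1}$ by a vector field on $(\C^{q+1},0)$ with an isolated zero. Moreover, this vector field has a simple eigenvalue $\lambda\ne0$ such that $2\lambda,3\lambda,\ldots$ are not eigenvalues.
\end{enumerate}
\end{corollary}

Case i) is the theorem of Cano-Cerveau and Cano-Mattei, now obtained without reduction of singularities. In rank one, the implication from c) to b) reads as follows.

\begin{corollary}
A foliation by curves on $(\C^n,0)$ has either finitely many or uncountably many formal separatrices.
\end{corollary}

Let us describe the proof. We project $\C^n$ generically onto $\C^r$ and look at the tangent curves lying over a generic line. We want to show that there are finitely many of them and that their symmetric functions are power series. This reduces to a Pfaffian system in two variables $t,s$, which we solve along the curves $s=a(t)+ut^\rho$, where $u$ is an indeterminate. The pairs $(a,\rho)$ are points of the valuative tree \cite{FJ}, which takes the place of the exceptional divisor.

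The difficulty is to show that solutions do not appear or disappear as $\rho$ varies. We pass to the limit in an ultrapower of the field of Puiseux series. The key statement, Proposition \ref{pro:immediate}, is that a limit of solutions creates no new values and no new residues, since otherwise we can deform it and the foliation is dicritical. It gives the continuation of the solutions along the segments of the tree. A maximum principle then shows that a pole of a symmetric function would lead to a curve $s=a(t)$ with accumulating exponents, and we exclude this.

Several ideas come from earlier work. Lemma \ref{lem:density} is a version for systems of the theorems of Grigoriev-Singer \cite{GS} and J. Cano \cite{JC} on the exponents of series solutions. Lemma \ref{lem:dependence} adapts Kaplansky's argument on pseudo-convergent sequences \cite{Kap}. The construction of embeddings step by step is modelled on the theory of valued differential fields \cite{Sca,ADH}, although we use no result from it.

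\section{Rigid systems}

We choose a countable field $k_0\subset\C$ containing the coefficients of $\bv$. We allow tangent curves with coefficients in any extension of $k_0$, and we write them as Puiseux series in $t=\tau^e$ when convenient. We denote by $w$ the order in $t$, extended to vectors by taking the minimum, and we put $\theta=t\,d/dt$. In this section $\F$ is non dicritical.

\begin{lemma}\label{lem:derivation}
Let $\gamma$ be a tangent curve with coefficients in a field $L\supset k_0$ and let $D$ be a $k_0$-derivation of $L$. Then the vector $D\gamma$ is tangent to $\F$ along $\gamma$.
\end{lemma}
\begin{proof}
We replace $L$ by the countable field generated over $k_0$ by the coefficients of $\gamma$ and their derivatives, and we embed it in $\C$ over $k_0$. As $\exp(sD):L\to\C[[s]]$ is a homomorphism of $k_0$-algebras, the map $\phi=\exp(sD)\gamma$ satisfies the first two conditions of Definition \ref{def:dic}. Hence $\partial_s\phi\wedge\bv(\phi)=0$, and we put $s=0$.
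\end{proof}

We say that linear coordinates $(x,y)\in\C^r\times\C^q$ are {\em generic} if the entries of their matrix are algebraically independent over $k_0$.

\begin{lemma}\label{lem:generic}
In generic coordinates, any tangent curve over an extension of $\C$ has $w(y)\geq w(x)$.
\end{lemma}
\begin{proof}
Let $c$ be the leading coefficient of the curve $\gamma$, in the original coordinates. After multiplying the parameter by a new indeterminate, the Zariski closure $V$ of $c$ over $k_0$ is a cone. If $\dim V>r$, there are $k_0$-derivations $D_0,\ldots,D_r$ such that the $D_ic$ are linearly independent. They are the leading coefficients of the $r+1$ tangent vectors $D_i\gamma$, which is impossible. So $\dim V\leq r$, and the generic subspace $(x=0)$ meets $V$ only at the origin.
\end{proof}

In generic coordinates, put $g=\bv(dx_1,\ldots,dx_r)$. Outside $g=0$ the foliation is given by
\begin{equation}\label{eq:pfaff}
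g\,dy=\sum_{i=1}^rA_i\,dx_i,\qquad A_i\in\C[[x,y]]^q .
\end{equation}
We shall restrict this system to families of curves depending on one parameter.

Let $C\supset\C$ be an algebraically closed field. Let $k$ be an algebraic closure of $C(u)$ and let $k'$ be an algebraically closed field of infinite transcendence degree over $k$. We denote by $K\subset K'$ the fields of Puiseux series in $t$ over $k$ and $k'$. Consider a system
\begin{equation}\label{eq:two}
g\,dy=A\,dt+B\,ds
\end{equation}
with coefficients in $R=C[[t^{1/e},s,y]]$. We assume that it is integrable, that is, the derivations $\partial_t+(A/g)\partial_y$ and $\partial_s+(B/g)\partial_y$ commute.

A {\em disc} is a pair $(a,\rho)$, where $a$ is a Puiseux polynomial over $C$ with $w(a)\geq1$ and $\rho\geq1$ is rational. We put $s=a+ut^\rho$ and we denote by $\Sigma_{a,\rho}$ the set of $y\in K^q$ such that $w(y)>0$, $g(t,s,y)\ne0$ and
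\begin{equation}\label{eq:ode}
g\,\theta y=tA+(\theta s)B,\qquad g\,\partial_uy=t^\rho B .
\end{equation}

\begin{definition}
The system \eqref{eq:two} is {\em rigid} if the following holds for every disc. Any $y\in(K')^q$ with $w(y)>0$ and $g(t,s,y)\ne0$ that solves the first equation in \eqref{eq:ode} belongs to $\Sigma_{a,\rho}$ and has $w(y)\geq1$.
\end{definition}

\begin{lemma}\label{lem:rigid}
For $\delta\in(tC[[t]])^r$ and $0\ne v\in C^r$, the pull-back of \eqref{eq:pfaff} by $x=\delta(t)+sv$ is rigid.
\end{lemma}
\begin{proof}
A solution $y$ as above gives a tangent curve $(x,y)$, and $w(y)\geq1$ by Lemma \ref{lem:generic}. If $D$ is a $k$-derivation of $k'$, the vector $(0,Dy)$ is tangent by Lemma \ref{lem:derivation}, so $Dy=0$ because $g\neq0$. Thus $y\in K^q$. The same lemma applied to $\partial_u$ gives the second equation.
\end{proof}

In Sections \ref{sec:lifting} to \ref{sec:traces} we fix a rigid system. The translation $s\mapsto s+a$ preserves rigidity, so we may assume $a=0$ when we deal with a single center. In that case the first equation in \eqref{eq:ode} is
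$$
\theta y=W_\rho(y),\qquad W_\rho=(tA+\rho sB)/g .
$$

\section{Lifting of approximate solutions}\label{sec:lifting}

We fix a non principal ultrafilter on the set of indices $\nu\in{\mathbb N}$ and denote ultrapowers by a star. The class of a sequence $(y_\nu)$ is written $\by$. We use {\L}o\'s's theorem, and the fact that a countable decreasing family of nonempty ultraproducts of sets has nonempty intersection (saturation).

The fields $\up K\subset\up K'$ are algebraically closed, with value group $\up\Q$ and residue fields $\up k\subset\up k'$. Power series are evaluated at elements of positive order index by index. For any $f\ne0$ we have
\begin{equation}\label{eq:euler}
w(\theta f/f)\geq0,\quad\text{and the residue of $\theta f/f$ is } w(f)\in\up\Q\subset\up k .
\end{equation}

Let $\Delta\subset\up\Q$ be a convex subgroup. We denote by $K_\Delta\subset K'_\Delta$ the residue fields of $\up K\subset\up K'$ for the valuation $w$ modulo $\Delta$. In other words, we take the elements whose order is bounded below by an element of $\Delta$, modulo those with $w>\Delta$. These fields inherit the valuation $w$, with values in $\Delta$, and the derivation $\theta$. They still satisfy \eqref{eq:euler}.

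Let $M$ be a square matrix of size $p$ over a differential subfield $G\subset K'_\Delta$. The ring $G[\theta]$ is Euclidean on both sides, so \cite{Jac} there are invertible matrices $U,V$ over it with
\begin{equation}\label{eq:diag}
U(\theta-M)V=\diag(L_1,\ldots,L_p),\qquad L_i\ne0 .
\end{equation}
We scale the rows so that the smallest order of a coefficient of $L_i$ is zero. Then $L_i$ reduces to $\Psi_i(\theta)$, where $\Psi_i$ is a nonzero polynomial over the residue field of $G$. We fix such a choice and call the roots of the $\Psi_i$ the {\em exponents} of $M$. When we apply to $M$ an embedding of valued differential fields, we apply it to \eqref{eq:diag} as well.

Now take a larger convex subgroup $\Delta'$, which is either $\up\Q$ or the convex subgroup generated by one element. An element or vector over $K'_{\Delta'}$ is {\em small} if its order is greater than $\Delta$. A {\em resonance} is an exponent that belongs to $\Delta'$ and is greater than $\Delta$. We say that a map $\Phi$ from small vectors to small vectors has {\em linear part} $M$ if:
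\begin{enumerate}
\item For a lifting $\tilde M$ of $M$ and any small $\eta\ne\eta'$ we have
$$
w\big(\Phi(\eta)-\Phi(\eta')-\tilde M(\eta-\eta')\big)-w(\eta-\eta')>\Delta .
$$
\item For each $N'\in\Delta'$, the map $\Phi$ is induced modulo terms of order at least $N'$ by a sequence of power series with coefficients in fields $k'((t^{1/e_\nu}))$. If $\Delta'=\up\Q$, we ask that $\Phi$ be exactly induced by such a sequence.
\end{enumerate}

\begin{lemma}\label{lem:lifting}
Let $\Phi$ have linear part $M$ and consider the equation $\theta\eta=\Phi(\eta)$.
\begin{enumerate}
\item[a)] If there is no resonance, the equation has exactly one small solution.
\item[b)] If there is a resonance, $G\subset K_\Delta$ and $\Phi(0)=0$, it has a small solution that is not in $(K_{\Delta'})^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $U,V$ and their inverses to operators with coefficients in $\up K'$, or in $\up K$ in case b). They send small vectors to small vectors. They are bijective on them, because the products with the lifted inverses differ from the identity by operators with small coefficients. Putting $\eta=V\zeta$, the equation becomes
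$$
\Psi_i(\theta)\zeta_i=Q_i(\zeta),\qquad Q(\zeta)=\diag(\Psi_i(\theta))\zeta-U\big(\theta V\zeta-\Phi(V\zeta)\big).
$$
The vector $Q(0)$ is small, and $w(Q(\zeta)-Q(\zeta'))>w(\zeta-\zeta')$ for small $\zeta\ne\zeta'$. In particular the order of the difference of two solutions is a resonance. This gives the uniqueness in a).

Take $N\in\Delta'$ with $\Delta<N\leq w(Q(0))$, and take a precision $N'\in\Delta'$; if $\Delta'=\up\Q$ we take $N'=\infty$. At each index $\nu$ we look for $\zeta=\sum\zeta_\mu t^\mu$, where $\mu$ runs over the multiples of a suitable $1/e_\nu$ in $[N_\nu,N'_\nu)$. The equation expresses $\Psi_i(\mu)\zeta_{\mu,i}$ in terms of the previous coefficients. In case a) no $\Psi_i(\mu)$ vanishes, for almost all $\nu$, and we solve by recursion.

In case b), let $\mu$ be the largest resonance, say $\Psi_1(\mu)=0$. We start the recursion with the term $(c\,t^\mu,0,\ldots,0)$, where $c\in k'\setminus k$, and we meet no further root. In both cases the solutions for the different precisions are compatible, and saturation gives a solution over $K'_{\Delta'}$. In case b), if $\eta$ were defined over $K_{\Delta'}$, the leading coefficient $c$ of $\zeta$ would be in $\up k$, which is false.
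\end{proof}

Here is the first application, with $\Delta'=\up\Q$. Let $(\rho_\nu)$ be a sequence of rational numbers at least $1$. Put $\bs=ut^{\brho}$ and $W=W_\brho$. Suppose that $\tilde y\in(\up K')^q$ satisfies
\begin{equation}\label{eq:approx}
w(\tilde y)>0,\qquad w(g(t,\bs,\tilde y))\in\Delta,\qquad w(\theta\tilde y-W(\tilde y))>\Delta .
\end{equation}
By Taylor's formula, $\Phi(\eta)=W(\tilde y+\eta)-\theta\tilde y$ has linear part $(\partial W/\partial y)(\tilde y)$. Since the system is rigid, Lemma \ref{lem:lifting} gives the following.

\begin{corollary}\label{cor:isolated}
Let $y_\nu\in\Sigma_{0,\rho_\nu}$ and let $\Delta\ne\up\Q$ contain $w(g(t,\bs,\by))$. Then $(\partial W/\partial y)(\by)$, seen over any differential subfield of $K_\Delta$, has no exponent in $\up\Q$ greater than $\Delta$. Moreover, $\by$ is the only solution $\by'$ of $\theta y=W(y)$ with $w(\by'-\by)>\Delta$.
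\end{corollary}

\section{Levels of a limit point}\label{sec:levels}

Let $\xi$ be a finite tuple in $\up K$ whose entries have order at least some positive rational number. Evaluation at $\xi$ gives a homomorphism from a power series ring $P$ over $C$ to $\up K$. Let $F\subset\up K$ be the algebraic closure of the field generated by the image of $P$ and finitely many other elements. We assume $t\in F$.

We use Abhyankar's inequality \cite{Abh}: for a valuation dominating a noetherian local domain, the rational rank plus the residual transcendence degree is at most the dimension. It shows that $w(F^\times)$ is a finite dimensional $\Q$-vector space. Let
$$
0=\Gamma_0\subsetneq\Gamma_1\subsetneq\cdots\subsetneq\Gamma_\ell=w(F^\times)
$$
be its convex subgroups and let $\Delta_j$ be the convex hull of $\Gamma_j$ in $\up\Q$. We write $F_j\subset K_j\subset K'_j$ for the residue fields of $F\subset\up K\subset\up K'$ associated with $\Delta_j$. Thus $F_\ell\simeq F$, and $F_0$ is the residue field of $F$. Again by Abhyankar's inequality, each $F_j$ has finite transcendence degree over the image of $P$.

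Fix a {\em level} $j\geq1$ and a positive $N_j\in\Gamma_j\setminus\Gamma_{j-1}$. We define an absolute value on $K'_j$ by letting $-\log|f|$ be the real number infinitely close to $w(f)/N_j$. The field $K'_j$ is complete, by saturation. Let $\widehat F_j$ be the closure of $F_j$. Its residue field for $|\cdot|$ is $F_{j-1}$.

Let us choose coordinates in $\widehat F_j$. Consider the prime ideal ${\mathfrak p}=\{h\in P:|h(\xi)|<1\}$. By Noether normalization there is a tuple $z'$ of linear forms such that $C[[z']]\to P/{\mathfrak p}$ is finite and injective. Note that
\begin{equation}\label{eq:empty}
z'\text{ is empty if }1\notin\Gamma_{j-1}.
\end{equation}
For each variable, $\mathfrak p$ contains a distinguished polynomial $P_i$ in that variable over $C[[z']]$. Dividing by powers of the $P_i$, we see that:
\begin{equation}\label{eq:division}
\text{for all $N$, any $h\in P$ is a polynomial over $C[[z']]$ modulo $(P_1^N,P_2^N,\ldots)$.}
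\end{equation}
The closure of an algebraically closed subfield is algebraically closed. Hence $\widehat F_j$ has a dense subfield of finite transcendence degree over $C[[z']]$.

Choose a finite tuple $z''$ in $\widehat F_j$ whose residues form a transcendence basis of $F_{j-1}$ over $C[[z']]$, and put $z=(z',z'')$. The algebraic closure $\kappa$ of $C[[z']][z'']$ in $\widehat F_j$ maps isomorphically onto $F_{j-1}$. Choose also $m_1,\ldots,m_l\in F_j$ whose values form a basis of $\Gamma_j/\Gamma_{j-1}$, with compatible systems of roots. Let $H\subset\widehat F_j$ be the field of the sums
$$
\sum_{\alpha\in\Q^l}c_\alpha m^\alpha,\qquad c_\alpha\in\kappa,
$$
having only finitely many terms of absolute value above any positive bound. It is closed, and it has the same values and residues as $\widehat F_j$. In particular, for $f\in\widehat F_j$ a positive distance $\dist(f,H)$ is never attained.

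\begin{lemma}\label{lem:dependence}
Let $d>0$ and let $f_0,f_1,\ldots\in\widehat F_j$ be an infinite sequence with $\dist(f_i,H)\leq d$. Then some finite combination $\sum c_if_i$, with $c_i\in\kappa$ not all zero, is at distance less than $d$ from $H$.
\end{lemma}
\begin{proof}
We may move each $f_i$ by less than $d$. So we may assume that $S(f)=0$, where $f=(f_0,\ldots,f_p)$ and $S$ is a nonzero polynomial over $H$. Write $S(f+Z)=\sum S_\alpha(f)Z^\alpha$. Among the $\alpha$ that maximize $|S_\alpha(f)|d^{|\alpha|}$, take one of largest length. It is nonzero. We replace $S$ by a partial derivative of order $|\alpha|-1$ and multiply it by an element of $H$, to obtain
$$
|S(f)|\leq d,\qquad \max_i|\partial_iS(f)|=1,\qquad |S_\alpha(f)|d^{|\alpha|}<d\ \text{ for }|\alpha|\geq2 .
$$
Take $c_i\in\kappa$ with $|\partial_iS(f)-c_i|<1$. If $h\in H^{p+1}$ and $|h-f|$ is at most a number close enough to $d$, then
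$$
\Big|S(h)-S(f)-\sum c_i(h_i-f_i)\Big|<d .
$$
Since $S(h)$ and $\sum c_ih_i$ are in $H$ and $\dist(S(f),H)<d$, we are done.
\end{proof}

Let $D_1,D_2,\ldots$ be the derivations $\partial/\partial z_i$ and $m_i\partial/\partial m_i$ of $H$. They act term by term. By the chain rule,
\begin{equation}\label{eq:b}
\theta=\sum b_iD_i\ \text{ on }H,\qquad b=(\theta z,\theta m/m).
\end{equation}

\begin{lemma}\label{lem:density}
If $F$ is stable under $\theta$, then $\widehat F_j=H$.
\end{lemma}
\begin{proof}
We have $b_i\in\widehat F_j$ and $|b_i|\leq1$. Take $b_i^0\in\kappa$ and $0<\epsilon<1$ with $|b_i-b_i^0|\leq\epsilon$. The derivation $\theta_0=\sum b^0_iD_i$ of $H$ acts term by term, and $|\theta^ih-\theta_0^ih|\leq\epsilon|h|$ for $h\in H$. If $\theta_0$ kills a nonzero term $cm^\alpha$, then \eqref{eq:euler} gives $w(cm^\alpha)=0$ and $\alpha=0$. Thus the constants of $\theta_0$ lie in $\kappa$.

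Suppose that $d=\dist(f,H)>0$ for some $f\in\widehat F_j$. Subtracting an element of $H$, we may assume $\epsilon|f|<d$. For $h\in H$ with $|f-h|\leq|f|$ we then have $|\theta^if-\theta_0^ih|\leq|f-h|$. So $\dist(\theta^if,H)\leq d$ for all $i$. By Lemma \ref{lem:dependence} there are $h_1\in H$ and a nonzero operator $L=\sum c_i\theta_0^i$ over $\kappa$ such that
$$
|Lh-h_1|\leq|f-h|\quad\text{for all these }h .
$$
As $|f-h|$ decreases to $d$, the terms of $h$ of absolute value greater than $|f-h|$ stabilize. We get infinitely many terms in this way, because the distance is not attained. On the other hand, $h_1$ has finitely many terms of absolute value greater than $d$. Therefore $L$ kills infinitely many terms $c_\alpha m^\alpha$ with distinct $\alpha$. They are linearly independent over the constants of $\theta_0$, which is impossible for an operator of finite order.
\end{proof}

\section{Values and residues of a limit solution}

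Let $(\rho_\nu)$ be a bounded sequence with $\brho\notin\Q$ and let $y_\nu\in\Sigma_{0,\rho_\nu}$. Since $w(y_\nu)\geq1$, Section \ref{sec:levels} applies to $P=R$ and $\xi=(t^{1/e},\bs,\by)$. Let $F$ be the algebraic closure of the field generated by the image of $R$ and by $\brho$. It is stable under $\theta$ and $u\partial_u$, in view of \eqref{eq:ode}. We fix compatible roots of $u$ and call {\em monomials} the elements $t^\alpha\bs^\beta$ with $\alpha,\beta\in\Q$. Their values form the group $\Gamma'=\Q+\Q\brho$.

\begin{proposition}\label{pro:immediate}
The value group of $F$ is $\Gamma'$ and its residue field is $\overline{C(\brho)}$.
\end{proposition}
\begin{proof}
We call {\em deformation of level $j$} an embedding $\sigma:F_j\to K'_j$ that preserves $w$, commutes with $\theta$ and satisfies:
\begin{enumerate}
\item $\sigma$ fixes $C$, $\brho$ and the monomials whose value is in $\Gamma_j$.
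\item The induced map $\bar\sigma:F_0\to\up k'$ has $\bar\sigma(c)=c$ whenever $\bar\sigma(c)\in\up k$.
\item $\sigma(F_j)\not\subset K_j$.
\end{enumerate}
By (2), the embedding creates no resonance: an exponent of $\sigma(M)$ that lies in $\up\Q$ is an exponent of $M$.

Assume that the proposition is false. Let $j_0$ be the largest $j\geq1$ such that $\Gamma_j\ne\Gamma_{j-1}+(\Gamma_j\cap\Gamma')$, and put $j_0=0$ if there is none. We shall construct a deformation of each level $j\geq j_0$.

If $j_0=0$, then $w(F^\times)=\Gamma'$, so $F_0$ is transcendental over $\overline{C(\brho)}$. We send a transcendence basis to elements of $\up k'$ algebraically independent over $\up k$. This gives a deformation of level $0$.

{\em First step: embeddings of level $j$.} Let $j\geq\max(j_0,1)$. Let $\sigma':F_{j-1}\to K'_{j-1}$ be the inclusion if $j=j_0$, and a deformation of level $j-1$ if $j>j_0$. We choose $z,m$ in $F_j$ as in Section \ref{sec:levels}, taking among the $m_i$ a family of monomials that spans the image of $\Gamma_j\cap\Gamma'$. If $j>j_0$, all the $m_i$ are monomials. If $j=j_0$, there is at least one further element, say $m_l$.

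Observe that $1\in\Gamma_{j-1}$ implies $\Gamma'\subset\Gamma_{j-1}$, and hence $j=j_0=\ell$. So, by \eqref{eq:empty}, the tuple $z'$ is empty unless $\sigma'$ is the inclusion.

Let $z^0$ be a lifting to $K'_j$ of the image by $\sigma'$ of the residue of $z$, with $z^0=z$ if $j=j_0$. Put $m_i^0=m_i$, except that $m^0_l=c\,m_l$ when $j=j_0$, where $c\in k'\setminus k$. We work with $\Delta=\Delta_{j-1}$ and $\Delta'=\Delta_j$. For a small vector $\eta=(\eta',\eta'')$, the substitution
$$
z\mapsto z^0+\eta',\qquad m_i\mapsto m_i^0\exp(\eta''_i)
$$
defines an embedding $\sigma_\eta:H\to K'_j$ that preserves $w$ and induces $\sigma'$ on $F_{j-1}$. Indeed, it is defined on $C[[z']][z'']$ by evaluation, it extends to $\kappa$ in a unique way as a lifting of $\sigma'$ by Hensel's lemma, and it extends to $H$ term by term. By Lemma \ref{lem:density} we have $H=\widehat F_j$. By \eqref{eq:b}, the map $\sigma_\eta$ commutes with $\theta$ if and only if
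\begin{equation}\label{eq:commute}
\theta\eta=\Phi(\eta),\qquad \Phi(\eta)=\sigma_\eta(b)-(\theta z^0,\theta m/m).
\end{equation}

The vector $\Phi(0)$ is small. For the components corresponding to $z$, this is because $\sigma'$ commutes with $\theta$. For the other ones, it is because $\sigma'$ fixes the class of $\theta m_i/m_i$, which lies in $\Q+\Q\brho$ when $j>j_0$.

Any $f\in\kappa$ is a simple root of a polynomial over $C[[z']][z'']$. The implicit function theorem, applied index by index, expresses $\sigma_\eta(f)$ as a power series in $\eta'$. Its linear coefficients are the $\sigma_0(\partial f/\partial z_i)$, and its coefficients of degree $p$ have order at least $-(p+1)N$ for some $N\in\Delta_{j-1}$. Now $b$ is the sum of its constant term $b^0$, with entries in $\kappa$, and of terms whose absolute values are less than $1$ and tend to zero. It follows that $\Phi$ has linear part $\sigma'(M)$, where
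$$
M=\big(\partial b^0/\partial z\ \big|\ 0\big)
$$
is seen as a matrix over $F_{j-1}$.

{\em Second step: a deformation of level $j$.} Suppose that $M$ has no resonance. Then $\sigma'(M)$ has none, and Lemma \ref{lem:lifting} a) gives a solution $\eta$ of \eqref{eq:commute}. The embedding $\sigma=\sigma_\eta$ satisfies (3), because $\sigma'$ does if $j>j_0$, and because $\sigma(m_l)/m_l$ has residue $c$ if $j=j_0$.

Suppose that $M$ has a resonance. Then we repeat the first step with the inclusion in place of $\sigma'$ and with $z^0=z$, $m^0=m$. Now $\Phi(0)=0$, and Lemma \ref{lem:lifting} b) gives a solution $\eta$ that is not defined over $K_j$. So $\sigma=\sigma_\eta$ satisfies (3) again.

In both cases (2) is inherited from the level $j-1$. Let us check (1). If $f$ is $\brho$ or a monomial with value in $\Gamma_j$, then $\sigma(f)/f-1$ is killed by $\theta$. It has positive order, by the choice of the $m_i$. So it is zero by \eqref{eq:euler}.

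{\em Third step: the contradiction.} We have obtained a deformation $\sigma=\sigma_\eta$ of level $\ell$. Let $\tilde y\in(\up K')^q$ be a lifting of $\sigma(\by)$ and put $\tilde\xi=(t^{1/e},\bs,\tilde y)$. We claim that
\begin{equation}\label{eq:analytic}
\sigma(h(\xi))=h(\tilde\xi)\ \text{ in }K'_\ell,\qquad h\in R .
\end{equation}
This is true by construction for polynomials over $C[[z']]$. In particular $|P_i(\tilde\xi)|=|P_i(\xi)|<1$, and the general case follows from \eqref{eq:division}.

Hence $\tilde y$ satisfies \eqref{eq:approx} for $\Delta=\Delta_\ell$, which is a proper subgroup of $\up\Q$. The linear part at $\tilde y$ is the image by $\sigma$ of $(\partial W/\partial y)(\by)$. It has no resonance, by Corollary \ref{cor:isolated} and property (2). Lemma \ref{lem:lifting} a) allows us to choose the lifting $\tilde y$ to be an exact solution. By rigidity, $\tilde y\in(\up K)^q$. Then \eqref{eq:analytic} gives $\sigma(F)\subset K_\ell$, in contradiction with (3).
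\end{proof}

\section{Continuation along a segment}

We keep the center $a=0$ and write $\Sigma_\rho=\Sigma_{0,\rho}$. We fix a real number $\rho\geq1$. Given an algebraically closed field $\kappa\supset C$, we define {\em terms} and their {\em weights} as follows:
\begin{enumerate}
\item If $\rho$ is irrational, a term is $c\,t^\alpha s^\beta$, with $c\in\kappa$ and $\alpha,\beta\in\Q$. Its weight is $\alpha+\rho\beta$.
\item If $\rho$ is rational, we require $\kappa\supset k$ and we put $s=ut^\rho$. A term is $c\,t^\alpha$, with $c\in\kappa$ and $\alpha\in\Q$. Its weight is $\alpha$.
\end{enumerate}
Let $\Hc(\kappa)$ be the field of the sums that have finitely many terms of weight below any bound. It is complete for the valuation $w$ given by the smallest weight. We denote by $\theta_\rho$ the derivation that multiplies each term by its weight.

Let $I\subset[1,\infty)$ be a compact interval. If $\rho$ is irrational, we take $\rho$ in the interior of $I$. If $\rho$ is rational, we take it to be the left end of $I$, respectively the right end. In this case we assume $\kappa=k$ and we fix an embedding of $k$ in the Puiseux series in $u$, respectively in $1/u$. Putting $u=s/t^\rho$, each term is expanded in monomials $t^\alpha s^\beta$.

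In both cases, let $w_I$ of a term be the minimum of $\alpha+\rho'\beta$ over its monomials and over $\rho'\in I$. The series for which $w_I$ of the terms tends to infinity form a ring $\Hc_I$, complete for the minimum $w_I$ over the terms. For $f\in\Hc_I$, the number $w_I(f)$ tends to $w(f)$ as $I$ shrinks to $\rho$.

If the exponents in the expansion of $f\in\Hc_I$ have a common denominator and $\rho'\in I\setminus\{\rho\}$ is rational, the substitution $s=ut^{\rho'}$ gives a Puiseux series. We call it the {\em value} of $f$ at $\rho'$. The value determines $f$, since $u$ is an indeterminate.

\begin{lemma}\label{lem:tail}
Let $y\in\Hc(\kappa)^q$ satisfy $w(y)>0$, $g(t,s,y)\neq0$ and $\theta_\rho y=W_\rho(y)$. Then the exponents of $y$ have a common denominator and its coefficients lie in a finitely generated extension of $C$. If $\rho$ is irrational or $\kappa=k$, then $y\in\Hc_I^q$ for $I$ short enough.
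\end{lemma}
\begin{proof}
Take $M=(\partial W_\rho/\partial y)(y)$ and choose $U,V,\Psi_i$ as in \eqref{eq:diag}, over $\Hc(\kappa)[\theta_\rho]$. Put $\Psi=\diag(\Psi_i(\theta_\rho))$. We replace the coefficients of $U,V$ by finite sums, so close to them that $V$ is still bijective, with an inverse that lowers $w$ by a bounded amount, and that $U(\theta_\rho-M)V-\Psi$ still has coefficients of positive weight.

Let $y_0$ be a finite truncation of $y$ and write $y=y_0+V\zeta$. Then
$$
\Psi\zeta=Q(\zeta),\qquad Q(\zeta)=\Psi\zeta-U\big(\theta_\rho(y_0+V\zeta)-W_\rho(y_0+V\zeta)\big).
$$
The Taylor coefficients of degree $p$ of $W_\rho$ at $y_0$ have weight at least $-(p+1)w(g(y_0))$, and $w(g(y_0))=w(g(y))$ for long truncations. Choose $N$ greater than the real roots of the $\Psi_i$, and so large that the nonlinear part of $Q$ is a strict contraction of the ball $w\geq N$. Then choose $y_0$ so long that $w(\zeta)>N$, that $w(Q(0))>N$ and that the linear part of $Q$ has coefficients of positive weight. Now $\Psi^{-1}Q$ is a strict contraction of that ball, and $\zeta$ is the limit of the iterates of $0$. They are built from the elements of $R$ and finitely many terms. This proves the first assertion.

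For $I$ short, the ring $\Hc_I$ contains $y_0$, $g(y_0)^{-1}$ and the coefficients of $U,V$. The finitely many strict inequalities used above remain true for $w_I$. If $\rho$ is irrational, $\Psi^{-1}$ preserves $w_I$. If $\rho$ is rational, the elements $\Psi_i(\mu)\in k$, for $\mu\in\Q$, lie in a finite dimensional $C$-vector space, so the nonzero ones have finitely many orders at the chosen place. Thus $\Psi^{-1}$ lowers $w_I$ by at most a constant times the length of $I$. In both cases $\Psi^{-1}Q$ is a contraction of the ball $w_I\geq N$ for $I$ short, and $\zeta\in\Hc_I^q$.
\end{proof}

Put $\widehat\Sigma=\Sigma_\rho$ if $\rho$ is rational. If $\rho$ is irrational, let $\widehat\Sigma$ be the set of solutions $y\in\Hc(C)^q$ of the system \eqref{eq:two} with $w(y)>0$ and $g\ne0$. By Lemma \ref{lem:tail}, each element of $\widehat\Sigma$ has a value at every rational $\rho'\neq\rho$ close to $\rho$ on the side considered. This value is in $\Sigma_{\rho'}$, because both equations of the system are preserved by expansion and substitution.

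\begin{proposition}\label{pro:continuation}
The set $\widehat\Sigma$ is finite. For $I$ short enough and any rational $\rho'\in I\setminus\{\rho\}$, taking values is a bijection $\widehat\Sigma\to\Sigma_{\rho'}$.
\end{proposition}
\begin{proof}
It is enough to prove the following statement:
\begin{quote}\em
If $\rho_\nu\in I\setminus\{\rho\}$ tends to $\rho$ and $y_\nu\in\Sigma_{\rho_\nu}$, there is $\hat y\in\widehat\Sigma$ whose value at $\rho_\nu$ is $y_\nu$ for almost all $\nu$.
\end{quote}
Indeed, if $\widehat\Sigma$ were infinite, we would contradict it by taking for $y_\nu$ values of pairwise distinct elements. The surjectivity then follows, and the injectivity has already been noted.

We apply Proposition \ref{pro:immediate}. The top level $\ell$ is the one of $t$, and we take $N_\ell=1$. The derivation $\theta+(\rho-\brho)u\partial_u$ preserves $F$ and does not lower $w$. It multiplies $t^\alpha\bs^\beta$ by $\alpha+\rho\beta$, so we denote it by $\theta_\rho$. We have $\theta_\rho\by=W_\rho(\by)$.

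{\em First case: $\rho$ is irrational.} Here $\ell=1$, and we take $\kappa=\overline{C(\brho)}$ and $m=(t,\bs)$. Lemma \ref{lem:density} identifies $\widehat F_1$ with $\Hc(\kappa)$. The image $\hat y$ of $\by$ solves the system \eqref{eq:two}. By Lemma \ref{lem:tail} it has a value at some rational $\rho'$. This value has coefficients in $\overline{\kappa(u)}$, which embeds in $k'$ over $k$. By rigidity these coefficients are in $k$. Hence $\hat y$ has coefficients in $C$, and $\hat y\in\widehat\Sigma$.

{\em Second case: $\rho$ is rational.} Here $\ell=2$. The element $\bu=\bs/t^\rho$ has nonzero infinitesimal order and is killed by $\theta_\rho$. By Lemma \ref{lem:density}, the field $F_1$ consists of series in $\bu$ over $\overline{C(\brho)}$. Thus $\theta_\rho$ vanishes on $F_1$.

At the level $2$ we take $m=t$ and we include $\bu$ in the tuple $z$. On $\widehat F_2=H$ we have
$$
\theta_\rho=t\partial_t+D,\qquad D=\sum(\theta_\rho z_i)\,\partial/\partial z_i,\qquad|\theta_\rho z_i|<1 .
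$$
The elements $z_i^*=\sum_{p\geq0}\big(-(t\partial_t)^{-1}D\big)^pz_i$ are killed by $\theta_\rho$ and have the same residues as the $z_i$. The element $\bu$ is unchanged. We use them as new coordinates, so that $\theta_\rho$ vanishes on $\kappa$. We embed $k$ in $\kappa$ by substituting $\bu$ for $u$ in the chosen Puiseux expansions. Lemma \ref{lem:density} now identifies $\widehat F_2$ with $\Hc(\kappa)$. By Lemma \ref{lem:tail}, the image $\hat y$ of $\by$ is a Puiseux series. Since $\kappa$ embeds in $k'$ over $k$, rigidity gives $\hat y\in\Sigma_\rho$.

In both cases, let $\by'$ be the class of the values of $\hat y$ at the $\rho_\nu$. The truncations of $\hat y$ approximate both $\by$ and $\by'$ to any finite order, the latter because $\hat y\in\Hc_I^q$ for $I$ short. So $w(\by'-\by)>\Delta_\ell$, and Corollary \ref{cor:isolated} gives $\by'=\by$.
\end{proof}

\section{Absence of poles in the traces}\label{sec:traces}

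Proposition \ref{pro:continuation} applies to any center $a$. For $c\in C$, the set $\Sigma_{a+ct^\rho,\rho}$ is obtained from $\Sigma_{a,\rho}$ by a translation of $u$. It follows that all the sets $\Sigma_{a,\rho}$ are finite, with the same cardinality $d_0$. For $h\in R$ we define the {\em trace}
$$
T_{a,\rho}(h)=\sum_{y\in\Sigma_{a,\rho}}h(t,a+ut^\rho,y).
$$
It is a Puiseux series of nonnegative order. Its coefficients are in $C(u)$, by Galois invariance.

\begin{remark}\label{rk:trace}
Fix $a$ and a real number $\rho$. By Proposition \ref{pro:continuation}, the traces $T_{a,\rho'}(h)$ for $\rho'\in I\setminus\{\rho\}$ are the values of a single element of $\Hc_I$, which is $T_{a,\rho}(h)$ if $\rho$ is rational. In particular, if $T_{a,1}(h)=0$, then $T_{a,\rho}(h)=0$ for all $\rho$.

If that element is not zero, the leading term of its values is given by a fixed monomial $c\,t^\alpha(s-a)^\beta$ for $I$ short. When $\rho$ is irrational, this monomial is the same on both sides. When $\rho$ is rational, it is read from the leading coefficient of $T_{a,\rho}(h)$, at $u=0$ for $\rho'>\rho$ and at $u=\infty$ for $\rho'<\rho$. All this remains true if we subtract from the trace a polynomial in $s/t$ and roots of $t$.
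\end{remark}

\begin{proposition}\label{pro:nopoles}
The coefficients of $T_{0,1}(h)$ are polynomials in $u$.
\end{proposition}
\begin{proof}
Suppose not. Let $S(t,u)$ be the sum of the terms that precede the first non polynomial coefficient, and put $f_{a,\rho}=T_{a,\rho}(h)-S(t,s/t)$. We have $w(f_{a,\rho})\geq0$ for all discs.

Let us construct discs $(a_\nu,\rho_\nu)$ such that the leading coefficient of $f_\nu=f_{a_\nu,\rho_\nu}$ has a pole at a point $c_\nu\in C$. We start with $(a_0,\rho_0)=(0,1)$. Put $a_{\nu+1}=a_\nu+c_\nu t^{\rho_\nu}$. By Remark \ref{rk:trace}, for $\rho'$ slightly greater than $\rho_\nu$ the leading term of $f_{a_{\nu+1},\rho'}$ is given by a monomial
$$
c\,t^\alpha(s-a_{\nu+1})^{-p},\qquad p\geq1 .
$$
Let $(\rho_\nu,\rho_{\nu+1})$ be the largest interval on which this holds. The number $\rho_{\nu+1}$ is finite because the orders are nonnegative, and it is rational by Remark \ref{rk:trace}. The leading coefficient of $f_{\nu+1}$ is equivalent to $cu^{-p}$ at infinity. So it has a pole $c_{\nu+1}\in C$, and the construction goes on.

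We have $w(f_{\nu+1})\leq w(f_\nu)-(\rho_{\nu+1}-\rho_\nu)$. Hence $\rho_\nu$ increases to a finite limit $\rho_\infty$. If the centers were eventually constant, Remark \ref{rk:trace} at $\rho_\infty$ would contradict the maximality of the intervals. Therefore
$$
a_\nu=\sum_{i<\nu}c_it^{\rho_i},\qquad\text{with infinitely many }c_i\ne0 .
$$

Let $\bs$ and ${\mathbf f}$ be the classes of $a_\nu+ut^{\rho_\nu}$ and $f_\nu$. We enumerate the sets $\Sigma_{a_\nu,\rho_\nu}$ and apply Section \ref{sec:levels} to
$$
\xi=(t^{1/e},\bs,\by^{(1)},\ldots,\by^{(d_0)}).
$$
The field $F$ contains ${\mathbf f}$. By the system \eqref{eq:two}, it is stable under the derivations $\partial_s=t^{-\brho}\partial_u$ and $t\partial_t=\theta-(\theta\bs)\partial_s$. The leading coefficients of the $f_\nu$ are not constant, so $w(\partial_u{\mathbf f})=w({\mathbf f})\leq w(\theta{\mathbf f})$. Consider the derivation
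$$
\vartheta=\theta-\frac{\theta{\mathbf f}}{\partial_u{\mathbf f}}\,\partial_u
=t\partial_t-\frac{t\partial_t{\mathbf f}}{\partial_s{\mathbf f}}\,\partial_s .
$$
The first expression shows that it does not lower $w$. The second one shows that it preserves $F$. For each fixed index $\nu$ we have $\vartheta^ia_\nu=\theta^ia_\nu$, and so
$$
w(\vartheta^i\bs-\theta^ia_\nu)\geq\rho_\nu\qquad\text{for all }i\geq0 .
$$

Take the level $j$ with $1\in\Gamma_j\setminus\Gamma_{j-1}$, and choose $m_1=t$. Then $\theta^ia_\nu\in H$, and $\dist(\vartheta^i\bs,H)\leq|t|^{\rho_\infty}$ for all $i$. Lemma \ref{lem:dependence} gives a nonzero polynomial $\Psi$ over $\kappa$ and $h_1\in H$ with $|\Psi(\vartheta)\bs-h_1|<|t|^{\rho_\infty}$. Thus
$$
\Big|h_1-\sum_{i<\nu}\Psi(\rho_i)c_it^{\rho_i}\Big|\leq|t|^{\rho_\nu}\qquad\text{for all }\nu .
$$
So $h_1$ has infinitely many terms of absolute value greater than $|t|^{\rho_\infty}$. This contradicts the definition of $H$.
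\end{proof}

\section{Existence of separatrices}

We come back to the foliation $\F$. Theorem \ref{teo:main} will follow from the next result.

\begin{proposition}\label{pro:equations}
Let $\F$ be non dicritical and take generic coordinates. There are monic polynomials $Q_1,\ldots,Q_q\in\C[[x]][Y]$ such that $Q_j(x,y_j)=0$ on every tangent curve not contained in $g=0$.
\end{proposition}
\begin{proof}
Let $u=(u_1,\ldots,u_r)$ be indeterminates. Let $\Lambda$ be the set of Puiseux vectors $y$ over $\overline{\C(u)}$ such that $(tu,y)$ is a tangent curve with $g\ne0$. Fix an index $i$ and apply Lemma \ref{lem:rigid} to
$$
C=\overline{\C(u_j:j\ne i)},\qquad x_i=s,\qquad x_j=u_jt\ \text{ for }j\ne i .
$$
Then $\Lambda=\Sigma_{0,1}$, and this set is finite. For $h\in\C[[x,y]]$, the coefficients of $\sum_{y\in\Lambda}h(tu,y)$ are in $\C(u)$. By Proposition \ref{pro:nopoles} they are polynomials in each $u_i$, so they are in $\C[u]$.

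For any character $\chi:\Q\to\C^\times$, the substitution $t^\alpha\mapsto\chi(\alpha)t^\alpha$, $u\mapsto u/\chi(1)$ fixes $x=tu$ and permutes $\Lambda$. Thus the coefficient of $t^\alpha$ is homogeneous of degree $\alpha$, and the trace belongs to $\C[[x]]$. By Newton's identities,
$$
Q_j=\prod_{y\in\Lambda}(Y-y_j)\in\C[[x]][Y].
$$

Put $h=Q_j(x,y_j)$ and let $(\delta(t),\eta(t))$ be a tangent curve with $g\ne0$. We reparametrize it so that $w(\delta)\geq2$. Let $v=(v_1,\ldots,v_r)$ be indeterminates and consider the rigid system given by $x=\delta(t)+sv$ over $C=\overline{\C(v)}$.

Let us see that $h$ vanishes on $\Sigma_{0,1}$. An element of this set is a tangent curve $\gamma$ over $x=\delta+tu'$, where the $u'_i=uv_i$ are algebraically independent over $\C$. By Lemma \ref{lem:derivation}, the vectors $\partial\gamma/\partial u'_i$ are tangent too. The substitution $u'\mapsto u'-\delta/t$, defined by Taylor's formula, is a continuous automorphism of $K$. By the chain rule it sends $\gamma$ to a tangent curve over $x=tu'$. The coefficients of this curve are algebraic over $\C(u')$, again by Lemma \ref{lem:derivation}. So it belongs to $\Lambda$, and $h(\gamma)=0$.

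By Remark \ref{rk:trace} we have $T_{0,\rho}(h^p)=0$ for all $\rho$ and all $p\geq1$. Hence $h$ vanishes on every $\Sigma_{0,\rho}$. Now put $\partial=\partial_s+(B/g)\partial_y$ and consider the series
$$
\sum_{p\geq0}\frac{s^p}{p!}\,(\partial^py)(t,0,\eta(t)).
$$
By integrability it solves the system \eqref{eq:two}. Its $p$-th coefficient has order at least $-2p\,w(g(\delta,\eta))$. So it defines an element of $\Sigma_{0,\rho}$ for $\rho$ large, which tends to $\eta$ as $\rho$ tends to infinity. We conclude that $h(\delta,\eta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
We use some standard facts. The irreducible components and the singular locus of a reduced invariant germ are invariant \cite{Sei}. An irreducible invariant germ not contained in $\Sing\F$ has dimension at least $r$. In particular, outside $\Sing\F$ a separatrix is nonsingular and its tangent space is the one of $\F$.

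Assume a). There are finitely many systems of generic coordinates whose functions $g$ span the coefficients of $\bv$. Each tangent curve has $g\neq0$ in one of them. By Proposition \ref{pro:equations}, the smallest formal germ $S$ containing all the tangent curves has dimension at most $r$.

Let $X$ be a tangent vector field and $\gamma$ a tangent curve. For $c\in\C$, the curve $\exp(c\tau X)(\gamma(\tau))$ is tangent or zero, so it lies in $S$. Taking the derivative in $c$, we see that $S$ is invariant. Each component of $S$ contains a tangent curve, and hence it is a separatrix. Conversely, the curves of a separatrix that are not in $\Sing\F$ are tangent and are dense in it. So any separatrix is a component of $S$. This proves b), which clearly implies c).

Assume c), and let $\phi$ satisfy the first two conditions of Definition \ref{def:dic}, with $\phi\ne0$ and $\bv(\phi)\neq0$. Enlarge $k_0$ so that the given separatrices are defined over it. We see $\phi$ as a tangent curve over $\C((s))$ and we embed in $\C$, over $k_0$, the field generated by its coefficients. The resulting curve satisfies the equations of one of the separatrices. So $\phi$ satisfies them too, and $\partial_s\phi$ is tangent to $\F$. This proves a).

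Finally, let $\F$ be holomorphic and let $S$ be a formal separatrix containing a convergent tangent curve $\gamma$. Take holomorphic tangent vector fields $X_1,\ldots,X_r$ that are independent along $\gamma$. The holomorphic map
$$
\varphi(\tau,c)=\exp\Big(\tau\sum c_iX_i\Big)(\gamma(\tau))
$$
has generic rank at least $r$, and its formal image lies in $S$. So its generic rank and the dimension of the formal closure of its image are both equal to $r$. Gabrielov's rank theorem \cite{Gab,BCR} says that when these two numbers agree, they are also equal to the dimension of the analytic closure of the image. This closure is an irreducible analytic germ of dimension $r$, and its completion is $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:existence}]
It is enough to find a convergent tangent curve. In case i), it is given by the Camacho-Sad theorem \cite{CS} in a generic plane, which meets $\Sing\F$ only at the origin. In case ii) with $r=1$, it is given by the Briot-Bouquet theorem.

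Consider case ii) with $r\geq2$. Take a germ of curve $p(s)$ in $Z$, with $p(0)=0$, such that $\F$ is a product at $p(s)$ for $s\ne0$. Choose linear functions $x_1,\ldots,x_{r-1}$ whose common fibers are transverse to $Z$ at these points. The contraction $X$ of $\bv$ with $dx_1\wedge\cdots\wedge dx_{r-1}$ is a holomorphic vector field tangent to the fibers. On the fiber through $p(s)$ it is, up to a unit, the transversal vector field of the statement. The quotients of its eigenvalues do not depend on $s$.

After a ramification of $s$, the eigenvalue $\lambda(s)$ is holomorphic, and a meromorphic matrix $G(s)$ conjugates the linear part of $X/\lambda(s)$ to a constant Jordan matrix. Parametrize the fiber by $p(s)+s^NG(s)\zeta$. For $N$ large, $X/\lambda(s)$ becomes holomorphic in $(s,\zeta)$, with constant linear part. The Briot-Bouquet theorem with parameters gives a holomorphic map $\varphi(\tau,s)$ that parametrizes, for $s\ne0$, the only nonsingular invariant curve tangent to the eigenline of $\lambda(s)$.

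By this uniqueness, near $(0,s)$ the image of $\varphi$ lies in the product of $\C^{r-1}$ by a fixed invariant curve. Hence both partial derivatives of $\varphi$ are tangent to $\F$, and $\bv(\varphi)\ne0$. The restriction of $\varphi$ to a generic line through the origin is a tangent curve.
\end{proof}

\begin{remark}\label{rk:codimone}
Let $\F$ be given by a holomorphic $1$-form $\omega$, and suppose that it is dicritical in the sense of Definition \ref{def:dic}. Then $\phi^*\omega=h\,ds$, where $h$ has finite order $p$ in $\tau$. The vanishing of $\omega(\partial_\tau\phi)$ modulo $\tau^{p+1}$ is a finite system of polynomial equations on the first coefficients $\phi_i(s)$ of $\phi=\sum\phi_i(s)\tau^i$. By Artin's approximation theorem \cite{Art} there is a convergent $\psi$, with $\psi(0,s)=0$, such that $\omega(\partial_\tau\psi)$ has order greater than $p$ in $\tau$ while $\omega(\partial_s\psi)$ has order at most $p$. Thus $\psi^*\F$ is transverse to $\tau=0$ at a generic point, and $\F$ is dicritical in the sense of \cite{CRS}.
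\end{remark}

\end{document}
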